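# A short proof that Morse boundaries of wide-avoidant Coxeter groups are connected and locally connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordes and Levcovitz proved that an affine-free, one-ended, wide-spherical-avoidant Coxeter group has connected and locally connected Morse boundary. We give a short proof from standard facts about roots and walls, including a proof of the characterization of Morse geodesics on which the theorem rests. The argument needs only that the group is one-ended and wide-avoidant, and it gives path connectedness and local path connectedness. It therefore also settles their conjecture on when the Morse boundary of a Coxeter group is connected.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\Gamma$ be the graph on $S$ in which distinct $s,t$ are adjacent when $m_{st}<\infty$. For $T\subseteq S$ put $W_T=\langle T\rangle$ and
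$$T^\perp=\{s\in S\setminus T: m_{st}=2\text{ for all }t\in T\}.$$
A subset of $S$ is

- *spherical* if it generates a finite group;
- *wide* if it equals $P\sqcup Q$ with $Q\subseteq P^\perp$, where either $P$ and $Q$ are both non-spherical, or $P$ is irreducible affine of rank at least 3;
- *small* if it is spherical or contained in a wide set.

The group $W$ is *wide* if $S$ is. It is *wide-avoidant* if, for every wide $\Delta$, any two vertices $s,t$ are joined by a path in $\Gamma$ that meets $\Delta$ at most in $\{s,t\}$. We write $\partial_*W$ for the Morse boundary [CS, Co], with its direct limit topology.

### Previous results

Cordes and Levcovitz [CL] proved that $\partial_*W$ is connected and locally connected if $W$ is affine-free, one-ended and *wide-spherical-avoidant*. The last condition asks for paths avoiding a wide set together with certain spherical sets. Taking the spherical set empty shows that it implies wide-avoidance. They also showed that wide-avoidance is necessary for $\partial_*W$ to be non-empty and connected, conjectured that it suffices for one-ended groups, and proved this in the right-angled case.

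Their proof has two parts. The first characterizes Morse geodesics, using Caprace's theorem on Euclidean triangle subgroups [Ca], normalizers of parabolic subgroups, CAT(0) bridges and van Kampen diagrams. The second extends the planar *filters* of Mihalik, Ruane and Tschantz [MRT].

Cashen, Chu and Tao [CCT, Theorem 3.31] extended the characterization of Morse geodesics to all Coxeter groups, again using bridges and Caprace's results. Cordes, Karrer and Ruane [CKR, §4] record the connectivity theorem without the affine-free hypothesis, but still with wide-spherical-avoidance. This is the strongest earlier statement I know. Mu [Mu] uses filters to prove a related theorem about the coned-off Davis complex of a right-angled group.

### What is new

**Theorem.** *The following are equivalent.*

- (a) *$W$ is one-ended, wide-avoidant and not wide.*
- (b) *$\Gamma\setminus F$ is non-empty and connected for every small $F\subseteq S$.*
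- (c) *$\partial_*W$ is non-empty, path connected and locally path connected.*
- (d) *$\partial_*W$ is non-empty and connected.*

Wide groups have empty Morse boundary, so (a)⇒(c) contains the Cordes–Levcovitz theorem and its extension to groups that are not affine-free. The equivalence (a)⇔(d) is their conjecture, with the necessary proviso "not wide". Indeed, the group $\tilde A_2$ is one-ended and wide-avoidant, and its Morse boundary is empty.

Both parts of the earlier proof are replaced.

1. The characterization of Morse geodesics (§3) comes from applying the pigeonhole principle to inner products of roots. It uses no CAT(0) geometry, no diagrams, and no structure theory of reflection subgroups or normalizers.
2. Filters are replaced by one rule for extending a geodesic (§4): run cyclically through the small sets, and step out of the current one whenever it contains the current descent set. Repeated subdivision then gives paths in the boundary directly.

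Lemma 4 serves both parts. It controls descent sets as well as edge labels, which is why no additional spherical set has to be avoided. No result of [CL], [CCT] or [CKR] is used.

Several ideas have antecedents. Lemmas 2 and 3 are elementary relatives of results in [Ca] and of the grid lemma in [CM]. Grids and an inductive passage to a wide parabolic also appear in [CCT]. The normalization in Lemma 3 comes from the theory of the imaginary cone [Fu]. The final estimate in Proposition 5 is a combinatorial form of the divergence argument in [CS]. Escaping from wide sets is the idea behind the fans of [MRT], and the subdivision follows Bestvina and Mess [BM].

## 2. Standard facts

Paths and geodesics are edge paths in the Cayley graph of $(W,S)$, and $|\cdot|$ denotes length. The *descent set* of $x\in W$ is $D(x)=\{s\in S:|xs|<|x|\}$. Facts stated without a reference are in [BB, Chapters 1–4] or [Da, Chapters 3–6].

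Let $V$ be the geometric representation, with basis $(e_s)_{s\in S}$ and invariant form $B(e_s,e_t)=-\cos(\pi/m_{st})$. Let $V_T$ be the span of the $e_t$ with $t\in T$. The form is positive definite on $V_T$ exactly when $T$ is spherical. An irreducible non-spherical $T$ is affine exactly when $B$ is positive semidefinite on $V_T$, and in that case its proper subsets are spherical.

A *root* is a vector $xe_s$ with $x\in W$. It is *positive* (all coordinates $\ge0$) or *negative* (all coordinates $\le 0$), and its support is irreducible. Each element of $W$ makes only finitely many positive roots negative. A root $a$ determines a reflection $r_av=v-2B(a,v)a$, a half-space
$$h(a)=\{x\in W:x^{-1}a\text{ is positive}\},$$
and a *wall* $\{h(a),h(-a)\}$. We name a wall by either of its roots. The edge $\{x,xs\}$ crosses only the wall $xe_s$, and a path is geodesic exactly when it crosses no wall twice.

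Walls $a,b$ are *orthogonal* if $B(a,b)=0$, and *transverse* if all four sets $h(\pm a)\cap h(\pm b)$ are non-empty. In particular, they are transverse if $a$ is crossed by an edge on each side of $b$.

**(F1)** Walls $a,b$ are transverse exactly when $|B(a,b)|<1$. If $h(a)\subseteq h(b)$, then $B(a,b)\ge1$. On pairs of roots, $B$ takes only finitely many values in $(-1,1)$ [BrH]. Let $\kappa\geq1$ bound the number of these values.

**(F2)** There is a bound $N\ge1$ on the size of a family of pairwise transverse walls [NR].

In particular, elements of a finite $W_T$ have length at most $N$. Orient the walls crossed by a geodesic so that their half-spaces contain its initial vertex. Any two are then transverse or nested. By Dilworth's theorem, any $\ell$ of them include a nested chain of at least $\ell/N$.

**(F3)** A coset $Y=gW_T$ is convex. The walls crossed by its edges, called the *walls of $Y$*, are those whose roots lie in $gV_T$. Each $x\in W$ has a unique nearest vertex in $Y$, its *gate*, and no wall of $Y$ separates $x$ from its gate. We call $Y$ a *wide coset* if $T$ is wide.

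**(F4)** The set $D(x)$ is spherical. If $J\cap D(x)=\emptyset$, then $|xv|=|x|+|v|$ for all $v\in W_J$.

We also need two easy observations.

**(F5)** *If a path starts at $p$ and its set of labels is $T$, then the roots of the walls it crosses span $pV_T$.*

Indeed, the $i$-th root is $ps_1\cdots s_{i-1}e_{s_i}$, which lies in $p(e_{s_i}+V_{\{s_1,\dots,s_{i-1}\}})$.

**(F6)** *Only finitely many positive roots have height (sum of coordinates) below a given bound.*

By (F1), $B$ has a least positive value $\varepsilon$ on pairs of roots. If $a$ is a positive root, then $B(a,a)=1$ gives an $s$ with $B(a,e_s)\ge\varepsilon$. Either $a=e_s$, or $sa$ is a positive root whose height is smaller by at least $2\varepsilon$. So $a=xe_t$ for some $t\in S$ and some $x$ with $|x|\le \operatorname{ht}(a)/2\varepsilon$.

## 3. Morse geodesics

In this section $(W,S)$ is arbitrary.

**Lemma 1.** *Suppose a geodesic crosses a family of more than $N\kappa^n$ walls, each transverse to all of $b_1,\dots,b_n$. Then two walls of the family have roots $a,a'$ with*
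$$h(a)\cap h(a')\ne\emptyset,\qquad B(a,a')\le-1,\qquad B(a+a',b_i)=0\ \text{ for all }i.$$

*Proof.* Orient the walls as in (F2). More than $N$ of their roots have the same list of inner products with $b_1,\dots,b_n$. Two of these are nested, say $h(-a')\subsetneq h(a)$. Apply (F1). ∎

**Lemma 2.** *Suppose $b$ is not a wall of $Y=gW_T$. Then a geodesic crosses at most $N\kappa$ walls of $Y$ that are transverse but not orthogonal to $b$.*

*Proof.* Otherwise Lemma 1 gives $a,a'$ among these walls. Taking gates shows that $h(a)\cap h(a')$ meets $Y$. Translate a vertex of this intersection to $1$, so that $a,a'$ are positive roots in $V_T$. Choose the sign of $b$ to make it positive. It then has a positive coordinate outside $T$. After possibly swapping $a$ and $a'$, we have $B(a,b)=-B(a',b)>0$.

Put $\theta=-B(a,a')\ge1$, and define $c_0=0$, $c_1=1$, $c_{j+1}=2\theta c_j-c_{j-1}$. This sequence is strictly increasing. The roots $a,\ r_aa',\ r_ar_{a'}a,\dots$ are the distinct positive roots $u_j=c_{j+1}a+c_ja'$, and
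$$B(u_j,b)=(c_{j+1}-c_j)B(a,b)>0.$$
Hence $r_bu_j=u_j-2B(u_j,b)b$ has a negative coordinate outside $T$. So $r_b$ makes infinitely many positive roots negative, a contradiction. ∎

**Lemma 3.** *Let $b_1,\dots,b_n$ be distinct walls, with $n>N$. If some geodesic crosses more than $N\kappa^n$ walls transverse to all of them, then $b_1,\dots,b_n$ are walls of a single wide coset.*

*Proof.* Take $a,a'$ from Lemma 1 and put $z=a+a'$. By (F6), some $x\in h(a)\cap h(a')$ minimizes the height of $x^{-1}z$. Translate $x$ to $1$, so that $a,a'$ are positive. Then
$$B(z,e_s)\le0\quad\text{for all }s\in S. \tag{1}$$
Indeed, if $e_s\in\{a,a'\}$, then $B(z,e_s)=1+B(a,a')\le 0$. Otherwise $s\in h(a)\cap h(a')$, and (1) follows from minimality, since $\operatorname{ht}(sz)=\operatorname{ht}(z)-2B(z,e_s)$.

Let $I$ be the support of $z$. It is irreducible, because $a,a'$ have irreducible supports and $B(a,a')\neq0$. It is non-spherical, because $B(z,z)\le0$.

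Let $J=\{s:B(z,e_s)=0\}$. Since $B(e_s,e_t)\le0$ for $s\ne t$, we have $J\subseteq I\cup I^\perp$. Each $b_i$ is orthogonal to $z$ and has coordinates of one sign, so (1) gives $b_i\in V_J$. It remains to show that $I\cup I^\perp$ is wide.

As $n>N$, two of the $b_i$, say $b_1$ and $b_2$, satisfy $|B(b_1,b_2)|\ge1$. They are therefore supported in the same irreducible component $C$ of $J$, and $C$ is non-spherical. If $C\subseteq I^\perp$, we are done.

Otherwise $C\subseteq I$. Write $z=\sum z_se_s$ and $z_C=\sum_{s\in C}z_se_s$. For $s\in C$,
$$B(z_C,e_s)=-B(z-z_C,e_s)\ge0.$$
We now use the usual Perron–Frobenius identity. For $u=\sum_{s\in C}u_sz_se_s$,
$$B(u,u)=\sum_{s\in C}u_s^2z_sB(z_C,e_s)+\sum_{\{s,t\}\subseteq C}z_sz_t\,|B(e_s,e_t)|\,(u_s-u_t)^2 .$$
Every term is non-negative, so $C$ is affine and some $u\ne0$ makes every term vanish. Its coefficients $u_s$ are all equal, by irreducibility. Hence $B(z-z_C,e_s)=0$ for all $s\in C$, so $I\setminus C\subseteq C^\perp$, and therefore $I=C$.

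Finally, $W_I$ has the transverse walls $a$ and $b_1$, so it is not infinite dihedral. Thus $I$ is irreducible affine of rank at least 3, and $I\cup I^\perp$ is wide. ∎

**Lemma 4.** *For every $K\ge1$ there is a number $n(K)$ with the following property. Let $\gamma$ be a geodesic starting at $1$, and suppose a subpath $\gamma'$ crosses at least $n(K)$ walls of one wide coset. Then there are a wide set $\Delta$ and a subpath $\sigma\subseteq\gamma'$ of length at least $K$ such that $D(x)\subseteq\Delta$ for every vertex $x$ of $\sigma$.*

The label of an edge of $\gamma$ is a descent of its terminal vertex, so all labels of $\sigma$ also lie in $\Delta$.

*Proof.* We may assume $\gamma$ is finite, with endpoint $y$. Put $M=N\kappa+1$, $m=2M+K$ and $n(K)=m^{|S|}$.

The gates of the vertices of $\gamma'$ trace a geodesic in the wide coset. It crosses the same walls of that coset as $\gamma'$, in the same order. Take a piece of it of length $m^{|S|}$ and cut the piece into $m$ equal blocks. If some block has fewer distinct labels than the piece, pass to that block and repeat. This can happen at most $|S|-1$ times. We obtain $m$ consecutive non-empty blocks with the same label set $T$. They lie in a coset $Y=gW_T$.

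The set $T$ lies in a wide set $P\sqcup Q$, and it is non-spherical because $m>N$. Let $T_0$ be a non-spherical irreducible component of $T$. It lies in $P$ or in $Q$. Either the other factor is non-spherical, or $T_0=P$ is affine of rank at least 3. In both cases $\Delta=T_0\cup T_0^\perp$ is wide, and it contains $T\cup T^\perp$.

Let $\mathcal A^-$ and $\mathcal A^+$ be the sets of walls crossed by the first $M$ and the last $M$ blocks. Let $\sigma$ be the part of $\gamma'$ after $\mathcal A^-$ and before $\mathcal A^+$. It has length at least $K$.

*Claim. If a geodesic from $1$ to $y$ crosses $\mathcal A^-$ before its vertex $x$ and $\mathcal A^+$ after $x$, then $x\in gW_\Delta$.*

Let $p$ be the gate of $x$ in $Y$, and let $b$ be a wall separating $x$ from $p$. By (F3), $b$ separates $x$ from all of $Y$. The geodesic crosses $b$ at most once, so its part before $x$ or its part after $x$ lies on the side of $b$ opposite to $Y$. Hence $b$ is transverse to all of $\mathcal A^-$ or to all of $\mathcal A^+$.

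By Lemma 2, $b$ is orthogonal to all walls of some block. By (F5), it is orthogonal to $gV_T=pV_T$. This holds for every wall crossed by a geodesic from $p$ to $x$. By (F5) again, the labels of that geodesic lie in $T^\perp$. The claim follows.

Now let $x$ be a vertex of $\sigma$ and let $s\in D(x)$. The claim gives $x\in gW_\Delta$. If $xe_s$ is a wall of $Y$, then $xe_s\in gV_\Delta=xV_\Delta$, so $s\in\Delta$. Otherwise the claim also applies to $xs$, since there is a geodesic from $1$ to $y$ through $xs$ and then $x$. Thus $xs\in gW_\Delta$, and again $s\in\Delta$. ∎

A geodesic is *$\mu$-Morse* if every $(k,c)$-quasi-geodesic joining two of its points lies within $\mu(k,c)$ of the segment between them. The equivalence (i)⇔(ii) below is the characterization of [CL, CCT].

**Proposition 5.** *For any family of geodesics, the following are equivalent.*

- (i) *They are all $\mu$-Morse for one gauge $\mu$.*
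- (ii) *Their subpaths contained in wide cosets have bounded length.*
- (iii) *For some $n$, each of them crosses fewer than $n$ walls of each wide coset.*

*Proof.* (i)⇒(ii). Otherwise, after translating, some wide $W_\Delta$ contains arbitrarily long $\mu$-Morse geodesics starting at $1$. By König's lemma it contains a $\mu$-Morse ray, which by convexity is Morse in $W_\Delta$. But $W_\Delta$ is quasi-isometric to a product of two unbounded geodesic spaces, and such a product has no Morse ray.

(ii)⇒(iii). Translate finite subpaths to start at $1$ and apply Lemma 4.

(iii)⇒(i). We may assume $n>N$. Put $L=N\kappa^n$, and let $\gamma$ be a finite subpath of a member of the family. By the usual taming of quasi-geodesics [BH, III.H.1.11], it suffices to consider an edge path $q$ joining the ends of $\gamma$ in which every subpath with ends at distance $\ell$ has length at most $\lambda \ell+\lambda$. Put
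$$R=L+(\lambda+2)Nn.$$
Let $q'$ be a maximal subpath of $q$ whose vertices are at distance at least $R$ from $\gamma$. We must bound $|q'|$. Its ends $y,y'$ are at distance $R$ from vertices $x,x'$ of $\gamma$. With $d=d(x,x')$, we have $|q'|\le\lambda(d+2R)+\lambda$.

At least $d-2R$ walls separate $\{x,y\}$ from $\{x',y'\}$. By (F2), they include a nested chain made of $k$ consecutive groups of $n$ walls, where $k\ge (d-2R)/(Nn)-1$. Each of $\gamma$ and $q'$ makes its first crossings of these walls in the order of the chain. So there are edge-disjoint subpaths $\gamma_1,\dots,\gamma_k$ of $\gamma$ between $x$ and $x'$, and edge-disjoint subpaths $q_1,\dots,q_k$ of $q'$, such that $\gamma_j$ and $q_j$ both cross the whole $j$-th group.

At least $R-|\gamma_j|-|q_j|$ walls separate $\gamma_j$ from $q_j$, and each is transverse to the whole $j$-th group. By (iii) and Lemma 3, there are at most $L$ such walls. Thus $R-L\le|\gamma_j|+|q_j|$. Summing over $j$ gives
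$$(\lambda+2)(d-2R-Nn)\le k(R-L)\le d+|q'|\le(\lambda+1)d+2\lambda R+\lambda.$$
This bounds $d$, and hence $|q'|$, in terms of $\lambda$, $n$ and $(W,S)$. ∎

**The boundary.** Give the set of geodesic rays from $1$ the compact-open topology. A basic neighbourhood of a ray consists of the rays that agree with it up to a given time. The Morse boundary is the set of asymptotic classes $[\alpha]$ of Morse rays. A subset is open when, for every $\mu$, its preimage in the space of $\mu$-Morse rays is open.

Let $\mathcal R_n$ be the space of geodesic rays from $1$ that cross fewer than $n$ walls of each wide coset. By Proposition 5, each $\mathcal R_n$ consists of $\mu$-Morse rays for some $\mu$, and for each $\mu$ the $\mu$-Morse rays lie in some $\mathcal R_n$. Therefore
$$O\subseteq\partial_*W\text{ is open}\iff\{\alpha\in\mathcal R_n:[\alpha]\in O\}\text{ is open in }\mathcal R_n\text{ for every }n. \tag{2}$$
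If $W$ is finite or wide, then every $\mathcal R_n$ is empty, and so is $\partial_*W$.

## 4. Paths in the boundary: (b) implies (c)

Assume (b). Every vertex $t$ of a small set $F$ then has a neighbour in $\Gamma$ outside $F$. Indeed, $\Gamma\setminus F$ is non-empty and $\Gamma\setminus(F\setminus\{t\})$ is connected.

List all the small sets in a periodic sequence $\Delta_0,\Delta_1,\dots$, of period $r$. For $x\in W$ put
$$F_i(x)=\begin{cases}\Delta_i&\text{if }D(x)\subseteq\Delta_i,\\ D(x)&\text{otherwise.}\end{cases}$$
This is a small set containing $D(x)$. The set of *children of $x$ at stage $i$* is
$$C_i(x)=\{xv:\ v\in W_J\setminus W_{F_i(x)}\text{ for some vertex or edge }J\text{ of }\Gamma\setminus D(x)\}.$$
By (F2) and (F4), such a child satisfies $|xv|=|x|+|v|$ and $1\le|v|\le N$.

Call a subset of $W$ *connected* if it spans a connected subgraph of the Cayley graph.

**Lemma 6.** *Each $C_i(x)$ is non-empty and connected. If $x,x'$ are adjacent, then $C_i(x)\cup C_i(x')$ is connected.*

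*Proof.* Let $E=S\setminus F_i(x)$. For each $u\in E$, the vertex $xu$ is a child. An edge $J=\{u,t\}$ of $\Gamma\setminus D(x)$ with $u\in E$ contributes the cycle $xW_J$, with $\{x\}$ removed if $t\in E$ and $\{x,xt\}$ removed otherwise. What remains is a path containing $xu$, and also $xt$ if $t\in E$. Since $E$ is non-empty and connected in $\Gamma$, the first assertion follows.

For any $z\in W$ and $t\notin D(z)$,
$$C_i(z)\text{ contains }zt\text{, or contains some }ztu\text{ with }u\notin D(zt). \tag{3}$$
Indeed, $zt$ is a child if $t\notin F_i(z)$. Otherwise take for $u$ a neighbour of $t$ outside $F_i(z)$.

We may write $x'=xt$ with $t\notin D(x)$. By (3) at $x$, the set $C_i(x)$ contains $x'$ or some $x'u$ with $u\notin D(x')$. The vertex $x'$ is adjacent to $C_i(x')$ by the first paragraph. The vertex $x'u$ is within distance 1 of $C_i(x')$ by (3) at $x'$. ∎

A *lineage* is a sequence $x_0,x_1,\dots$ with $x_{i+1}\in C_i(x_i)$ for all $i$. Join consecutive terms by geodesics, chosen once for each pair of vertices. This gives the *ray of the lineage*. Since lengths add, any geodesic from $1$ to $x_0$ followed by this ray is geodesic.

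**Lemma 7.** *The ray of a lineage crosses fewer than $n_0:=n((r+1)N)$ walls of each wide coset.*

*Proof.* Otherwise Lemma 4 gives a subpath of length $(r+1)N$ whose descent sets and labels all lie in one wide set $\Delta$. This subpath contains $r$ consecutive steps of the lineage. For one of them, from $x_i$ to $x_{i+1}$, we have $\Delta_i=\Delta$. Then $F_i(x_i)=\Delta$, so this step has a label outside $\Delta$, a contradiction. ∎

So a geodesic from $1$ to $x_0$ that crosses at most $n$ walls of each wide coset, followed by the ray of a lineage starting at $x_0$, belongs to $\mathcal R_{n+n_0}$. In particular, each lineage has an *end* in $\partial_*W$, and $\partial_*W\neq\emptyset$. For each $x\in W$, fix one lineage starting at $x$ and call its end $\xi(x)$.

**Lemma 8.** *If $x,y$ are adjacent, there is a path in $\partial_*W$ from $\xi(x)$ to $\xi(y)$ consisting of ends of lineages that start at $x$ or $y$.*

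*Proof.* A *walk* is a finite sequence in $W$ whose consecutive terms are equal or adjacent. Let $k\ge2$ bound the sizes of all the sets $C_i(z)$.

Start with the walk $p_0=(x,y)$. Obtain $p_{i+1}$ from $p_i$ by replacing each term $z$ by a walk with exactly $k$ terms in $C_i(z)$. By Lemma 6, the first and last terms of each replacement can be prescribed freely in $C_i(z)$, and can be chosen so that $p_{i+1}$ is a walk. Let the first terms of the $p_i$ follow the fixed lineage of $x$, and the last terms that of $y$. Then $p_i$ has terms $p_i(j)$ for $0\le j<2k^i$, and
$$p_{i+1}(j)\in C_i\big(p_i(\lfloor j/k\rfloor)\big).$$

Let $\Omega$ be the compact space of integer sequences $(j_i)$ with $j_0\in\{0,1\}$ and $\lfloor j_{i+1}/k\rfloor=j_i$. Each such sequence gives a lineage $(p_i(j_i))_i$. Prefixing its ray by a fixed geodesic from $1$ to $x$ or to $y$ defines a continuous map from $\Omega$ to a single $\mathcal R_n$. By (2), taking ends is a continuous map $f:\Omega\to\partial_*W$.

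The base-$k$ expansion map $\Omega\to[0,2]$ sends $(j_i)$ to the common point of the intervals $[j_ik^{-i},(j_i+1)k^{-i}]$. It is a continuous surjection of compact Hausdorff spaces, hence a quotient map. If $(j_i)$ and $(j'_i)$ have the same image, then $|j_i-j_i'|\le1$ for all $i$. Their lineages then stay within distance 1 of each other and have the same end. So $f$ descends to the required path $[0,2]\to\partial_*W$. ∎

*Proof of (b)⇒(c).* For $\alpha\in\mathcal R_n$ and $j\ge0$, put
$$U_n(\alpha,j)=\{[\beta]:\beta\in\mathcal R_{n+n_0}\text{ agrees with }\alpha\text{ up to time }j\}.$$
These sets decrease with $j$. By (2), every open set containing $[\alpha]$ contains one of them.

Lemma 8 gives a path from $\xi(\alpha(\ell))$ to $\xi(\alpha(\ell+1))$. Prefixing its lineage rays by initial segments of $\alpha$ shows that this path lies in $U_n(\alpha,\ell)$. So the concatenation of these paths over all $\ell\ge j$ converges to $[\alpha]$. Thus
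$$\xi(\alpha(j))\text{ is joined to }[\alpha]\text{ by a path in }U_n(\alpha,j). \tag{4}$$
Taking $j=0$ joins every point to $\xi(1)$, so $\partial_*W$ is path connected.

For local path connectedness, we show that every path component $O'$ of an open set $O$ is open. Fix any $n$ and any $\alpha\in\mathcal R_n$ with $[\alpha]\in O'$. Choose $j$ with $U_n(\alpha,j)\subseteq O$. If $\beta\in\mathcal R_n$ agrees with $\alpha$ up to time $j$, then $\beta(j)=\alpha(j)$ and $U_n(\beta,j)=U_n(\alpha,j)$. By (4), both $[\alpha]$ and $[\beta]$ are joined to $\xi(\alpha(j))$ inside $O$. Hence $[\beta]\in O'$, and $O'$ is open by (2). ∎

## 5. The remaining implications

**(a)⇔(b).** The group $W$ is one-ended exactly when $\Gamma\setminus F$ is non-empty and connected for every spherical $F$ ([Da, Theorem 8.7.2], [MT, Corollary 16]).

Assume (a), and let $F\subseteq\Delta$ with $\Delta$ wide. Then $F\ne S$, because $W$ is not wide. Any $s,t\notin F$ are joined by a path meeting $\Delta$ at most in $\{s,t\}$, and this path avoids $F$. So (b) holds.

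Conversely, (b) implies that $W$ is one-ended and not wide. If $\Delta$ is wide, then by the first paragraph of §4 every vertex lies in, or is adjacent to, the connected graph $\Gamma\setminus\Delta$. This gives wide-avoidance.

The Cordes–Levcovitz theorem is now proved. The implication (c)⇒(d) is trivial. The last implication is essentially in [CL], and we include a direct proof.

**(d)⇒(b).** Since $\partial_*W\neq\emptyset$, the set $S$ is not small. Suppose $F$ is small and $S\setminus F=A\sqcup A'$, with both parts non-empty and no edge of $\Gamma$ between them.

Define the *side* of $x\notin W_F$ to be the part, $A$ or $A'$, that contains the first letter outside $F$ in a reduced word for $x$. This is well defined: any two reduced words for $x$ differ by braid moves, and no braid move involves both parts. Adjacent vertices outside $W_F$ have the same side.

By Proposition 5, a Morse ray from $1$ crosses only finitely many walls of $W_F$. Its gate in $W_F$ is therefore eventually constant, and its distance from $W_F$ tends to infinity. So the ray has a side, which is determined by an initial segment, and asymptotic rays have the same side. By (2), the two sides partition $\partial_*W$ into open sets.

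Take a Morse ray from $1$, say with side $A$, and let $t\in A'$. No vertex of the ray outside $W_F$ has a reduced word beginning with $t$. Prefixing $t$ to the label of the ray therefore gives a geodesic ray. It is Morse and has side $A'$. Both open sets are thus non-empty, contradicting (d). ∎
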